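# Nonnegative curvature on the Grove–Verdiani–Wilking–Ziller manifolds: a classification for $n\ge m+2$ and an obstruction for $n=m+1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and let $\mathrm G(n)=SO(n),U(n)$ or $Sp(n)$ accordingly. Fix the following data:

- a compact connected group $K\subset \mathrm G(m)$, acting on $V=\mathbb F^m$;
- an orthogonal representation $D=\mathbb R^{k+1}$ of $K$, $k\ge2$, transitive on the unit sphere, and the stabilizer $H$ of a unit vector $\nu\in D$;
- a unit vector $v$ in the fixed space $V^H$.

For $n=m+p$ with $p\geq 1$, let $M$ be the cohomogeneity one manifold with group $G=\mathrm G(n)$ and isotropy groups
$$G_-=K\times \mathrm G(p),\qquad G_+=H\times \mathrm G(v\mathbb F\oplus\mathbb F^p),\qquad G_0=H\times \mathrm G(p).\tag{1}$$
All metrics are smooth and $G$-invariant.

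### Previous results

Grove, Verdiani, Wilking and Ziller [GVWZ] introduced these manifolds for $\mathbb F=\mathbb R$. They excluded $\sec\ge0$ when $n\ge m+2$, $V$ is irreducible, $K$ is not transitive on its unit sphere, and $D\not\subset \mathrm{Sym}^2V$.

The main theorem of He [He] excludes $\sec\ge 0$ for $n\ge m+2$ and every irreducible $V\not\cong D$. He also treats reducible $V$ and $\mathbb F=\mathbb C,\mathbb H$, under restrictions on the dimension and multiplicity of the summand containing $v$. He leaves open several small summands and the case $n=m+1$, where he singles out a $15$-dimensional example.

These are the best results I know for this family. The later obstructions in [HR] and [VZ2] concern other families.

### New results

**Theorem A.** *Let $n\ge m+2$, with $\mathbb F$ and $V$ arbitrary. Then $M$ has an invariant metric with $\sec\ge0$ if and only if $V$ has a nonzero $\mathbb F$-subrepresentation that is trivial or is isomorphic to $D$ as a real representation.*

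Call a metric *adapted* if the isotropy groups along some minimal geodesic between the singular orbits are (1), for some unit vector $v\in V^H$.

**Theorem B.** *Let $\mathbb F=\mathbb R$ and $n=m+1$, and let $V\not\cong D$ be irreducible.*

1. *If $K$ acts on $S^k$ as $SO(k+1)$, $Sp(j)Sp(1)$, $G_2$, $Spin(7)$ or $Spin(9)$, then $M$ has no invariant metric with $\sec\ge0$.*
2. *For every $K$ with $H\ne1$, that is, $K\ne SU(2)$, no adapted metric has $\sec\ge0$. In particular, no metric invariant under the natural extension of the action to $O(n)$ has $\sec\ge 0$.*

Part 1 settles He's case $n=m+1$ for five of the nine families of transitive actions on spheres. Taking $K=SO(3)$ and $V=\mathbb R^5$, it shows that his $15$-dimensional $SO(6)$-manifold has no invariant metric with $\sec\geq 0$.

For $n=m+1$ I do not settle the case $K=SU(2)$, non-adapted metrics for the other four families, or reducible $V$. Section 3 shows that the criterion of Theorem A fails for $n=m+1$, so its range of $n$ is sharp.

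The proofs use the convexity theorem of Verdiani and Ziller [VZ1], which refines Wilking's splitting of Jacobi fields [Wi]. The two differential inequalities in Section 4 are modelled on [GVWZ], and Step 2 of Section 5 is modelled on Schwachhöfer and Tapp [ST]. The $2$-planes used in [GVWZ] and [He] do not exist when $p=1$. They are replaced by a family of planes that are forced to be flat, and the obstruction comes from the first variation of curvature at these planes.

## 2. Preliminaries

Scalars act on the right. We write $\langle a,b\rangle=\operatorname{Re}a^*b$, and $a^\perp$ denotes the $\mathbb F$-orthogonal complement in $V$. Put $a\wedge b=ab^*-ba^*$, and $r_a=1-2aa^*$ for a unit vector $a$. On $\mathfrak g$ use $\langle A,B\rangle=\frac12\operatorname{Re}\operatorname{tr}A^*B$. Then
$$\langle A,a\wedge b\rangle=\langle Ab,a\rangle,\qquad [A,a\wedge b]=Aa\wedge b+a\wedge Ab .$$
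Group elements act on $\mathfrak g$ by conjugation. Let $\mathfrak m=\mathfrak k\ominus\mathfrak h$. The group $H$ is connected because $k\ge 2$.

### Transitive actions on spheres

The image of $K$ in $SO(D)$ is one of $SO(j)$, $U(j)$, $SU(j)$, $Sp(j)$, $Sp(j)U(1)$, $Sp(j)Sp(1)$, $G_2$, $Spin(7)$, $Spin(9)$; see [Be, 7.13] and [He, Appendix A]. We use the following standard consequences of this list.

**(S1)** Any two vectors of $D$ are simultaneously negated by some element of $K$. Indeed, the image contains $-1$ unless it is $SO(2j+1)$, $SU(2j+1)$ or $G_2$, and these groups are transitive on orthonormal (respectively unitary) $2$-frames.

**(S2)** The nontrivial irreducible $H$-summands of $\mathfrak m$ have pairwise different dimensions.

**(S3)** Let $K$ be transitive on the unit sphere of a real representation $V_0$, with $\dim V_0\ge2$, and let $v\in V_0^H$ be a unit vector. Then either $V_0\cong D$, or $g\nu\mapsto gv$ is a Hopf fibration $S^3\to S^2$, $S^7\to S^4$ or $S^{15}\to S^8$. In the Hopf case this map is even and doubles horizontal lengths. Moreover, a simple ideal of $\mathfrak k$ then maps onto $\mathfrak{so}(V_0)$ and acts on $D$ by the spin representation.

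**(S4)** For the five families in Theorem B(1), every irreducible real representation has $\dim V^H\le1$.

Fix $w_-\in K$ with $w_-\nu=-\nu$. It normalizes $H$, and $w_-^2\in H$. Put $v_\pm=\frac12(v\pm w_-v)\in V^H$.

**Lemma 1.**

(a) *The orbits $Kv_+$ and $Kv_-$ span orthogonal $\mathbb F$-subspaces. In particular $w_-v=\pm v$ if $V$ is irreducible.*

(b) *Suppose $V$ has no subrepresentation as in Theorem A. Then no $K$-invariant $\mathbb F$-line contains a nonzero $H$-fixed vector. For $\mathbb F=\mathbb R$, the same holds for invariant planes.*

(c) *If $\mathbb F=\mathbb R$ and $\mathfrak k\cap (V\wedge v)\neq0$, then $V_0=\operatorname{span}Kv$ is isomorphic to $D$.*

*Proof.* (a) The maps $v_\pm(g\nu)=gv_\pm$ on $S^k$ are even and odd, respectively. So the $K$-invariant function $v_+(\nu_1)^*v_-(\nu_2)$ changes sign when both arguments are negated. By (S1) it vanishes.

(b) On such a subspace $K$ acts through the trivial group, a circle or $Sp(1)$, and $H$ acts trivially. The first case is excluded by hypothesis. The second would give a fibration $S^k\to S^1$. The third gives a copy of $D$ by (S3).

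(c) Let $0\ne y\wedge v\in\mathfrak k$ with $y\perp v$. The reflection $r_v$ preserves the orbits of $\exp(\mathbb R\, y\wedge v)$, hence all $K$-orbits in $V$. Let $\hat K\subset O(V)$ be the closed group of all maps preserving every $K$-orbit. Its Lie algebra contains $A-r_vAr_v=2Av\wedge v$ for each $A\in\mathfrak k$. So $Kv=\hat Kv$ contains the unit sphere of $\mathbb Rv+\mathfrak kv$, and equals it by dimension and connectedness. Thus (S3) applies to $V_0$.

Since $y\in\mathfrak kv\subset V_0$, the ideal of $\mathfrak k$ acting trivially on $V_0^\perp$ is nonzero. In the Hopf case it would be all of $\mathfrak{so}(V_0)$. Then the subgroup $SO(V_0)\subset K$ would act on $D$ by a spin representation, which is impossible. ∎

### Normal geodesics

Up to simultaneous conjugation and interchange of the two sides, the group diagrams of $M$ are exactly those obtained from (1) by conjugating $G_+$ by an element of the identity component $N_G(G_0)^0$; see [GWZ, §1]. This has two consequences.

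First, $\mathrm G(V^H)\subset N_G(G_0)^0$, so the $G$-manifold $M$ does not depend on $v$. Statements that prescribe the summand containing $v$, such as [He, Theorem 3.1], must therefore be read as statements about metrics with that particular diagram.

Second, $N_G(G_0)^0$ preserves each $G_0$-isotypic component of $\mathbb F^n$. Hence every metric is adapted in each of the following cases:

- $p\ge2$;
- $\mathbb F=\mathbb R$, $p=1$ and $\dim V^H=1$;
- $\mathbb F=\mathbb R$, $p=1$ and the metric is invariant under the $O(n)$-action with isotropy groups $K\times O(1)$, $H\times O(2)$, $H\times O(1)$.

By (S4), all of Theorem B thus follows from its assertion about adapted metrics.

Given an adapted metric, choose a unit speed normal geodesic $c:\mathbb R\to M$ with isotropy $G_-$ at $0$, $G_0$ on $(0,L)$, and $G_+$ at $L$. Identify the normal space of the orbit at $c(0)$ with $D$ so that $\dot c(0)=\nu$. Let $e_1,\dots,e_p$ be the standard basis of $\mathbb F^p$, and put $e=e_1$ and $w_+=r_vr_{e_p}$. Then
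$$w_-c(t)=c(-t),\qquad w_+c(t)=c(2L-t).$$

### The inverse metric

Let $\langle P_tX,Y\rangle$ be the inner product at $c(t)$ of the action fields of $X,Y\in\mathfrak g$. The operator $P_t$ is smooth in $t$, commutes with $G_{c(t)}$, and has kernel $\mathfrak g_{c(t)}$. Let $\Psi_t$ be its inverse on $\mathfrak g_{c(t)}^\perp$. Write
$$\Psi_t(\xi,\eta)=\langle\Psi_t\xi,\eta\rangle,\qquad \|\xi\|_t^2=\Psi_t(\xi,\xi).$$
Then $\|w_-\xi\|_{-t}=\|\xi\|_t=\|w_+\xi\|_{2L-t}$.

At regular times, the unnormalized sectional curvature of $X,Y\in\mathfrak g_0^\perp$ is (see [GZ], also [He, §5])
$$\begin{aligned}R(X,Y)={}&\tfrac12\langle[PX,Y]+[X,PY],[X,Y]\rangle-\tfrac34\langle P[X,Y],[X,Y]\rangle\\&+\tfrac14\|[X,PY]-[PX,Y]\|_t^2-\Psi([X,PX],[Y,PY])\\&+\tfrac14\langle P'X,Y\rangle^2-\tfrac14\langle P'X,X\rangle\langle P'Y,Y\rangle .\end{aligned}\tag{2}$$
Moreover $R(X,\dot c)=\langle(-\frac12P''+\frac14P'\Psi P')X,X\rangle$.

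**Lemma 2.** *If $\xi,\eta\perp\mathfrak g_{c(t_0)}$, then $\Psi_t(\xi,\eta)$ is smooth at $t_0$. For arbitrary $\xi,\eta\in\mathfrak g_0^\perp$, the function $t^2\Psi_t(\xi,\eta)$ extends smoothly to $t=0$. Its value there is $\langle\hat\xi,\hat\eta\rangle$, where $\hat\xi$ is the linear form $A\nu\mapsto\langle\xi,A\rangle$, $A\in\mathfrak k$, on $T_\nu S^k$.*

*Proof.* Take $t_0=0$; other singular times are treated in the same way. For $A\in\mathfrak m$, the action field divided by $t$ extends smoothly, with value $A\nu$ normal to the orbit. So on $\mathfrak m\oplus\mathfrak g_-^\perp$ we have $P_t=S_t\tilde P_tS_t$, where $S_t=\operatorname{diag}(t,1)$ and $\tilde P_t$ is smooth. The form $\tilde P_0$ is block diagonal, with blocks $|A\nu|^2$ and $P_0$. Now invert. ∎

**Lemma 3** (cf. [VZ1]). *Assume $\sec\ge0$.*

(a) *If $\xi\perp\mathfrak g_{c(t)}$ for all $t$ in an interval $I$, then $\|\xi\|^2_t$ is convex on $I$. If a sum of such functions is constant on $I$, then $\Psi_t'\xi=0$ at the regular times of $I$, for each $\xi$ in the sum.*

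(b) *Let $E\subset(\mathfrak g_-+\mathfrak g_+)^\perp$ be a subspace invariant under $w_\pm$, and let $\xi\in E$. Then $X=\Psi_t\xi$ is independent of $t\in(0,L)$, and $P_tX=\xi$ on $[0,L]$.*

*Proof.* At regular times the formula for $R(X,\dot c)$ gives
$$(\|\xi\|_t^2)''=2R(\Psi\xi,\dot c)+\tfrac32\langle P\Psi'\xi,\Psi'\xi\rangle .$$
Together with Lemma 2, this proves (a). For (b), the trace of the form $\Psi_t$ on $E$ is convex on $[0,L]$ and symmetric about both endpoints. It is therefore constant, and (a) applies. ∎

## 3. Existence

Suppose $V$ has a subrepresentation $V_0$ as in Theorem A. Since $M$ does not depend on $v$, we may take $v\in V_0$.

If $V_0$ is trivial, then $M=G\times_\Lambda S$, where $\Lambda=K\times \mathrm G(p+1)$ and $S$ is the round unit sphere of $D\oplus\mathbb F^{p+1}$.

If $V_0\cong D$, take $v=\nu$. Let $S$ be the Stiefel manifold of $\mathbb F$-linear isometries $f:V_0\to V_0\oplus\mathbb F^p\oplus\epsilon\mathbb F$, where $\epsilon$ is an additional unit vector. Give $S$ its normal homogeneous metric. The group $\Lambda=K\times \mathrm G(V_0\oplus\mathbb F^p)$ acts isometrically by $f\mapsto hfg^{-1}$, and its orbits are the level sets of $|f^*\epsilon|$.

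The homomorphism $\Lambda\to G$, $(g,h)\mapsto g|_{V\ominus V_0}\oplus h$, is injective on every isotropy group. Hence $\Lambda$ acts freely on $G\times S$. For $0\le s\le\pi/2$, let $f_s$ fix $V_0\cap v^\perp$ and send $v$ to $v\cos s+\epsilon\sin s$. The isotropy groups along $f_s$ map onto the groups (1). So again $M=G\times_\Lambda S$.

In both cases O'Neill's formula gives an invariant metric with $\sec\ge0$. The case $V=D$ is in [GVWZ].

**The criterion fails for $n=m+1$.** Let $K=SU(2)$, $H=1$ and $V=\mathbb R^3\oplus\mathbb R^8$, with both summands irreducible. Let $S$ be the Eschenburg quotient of $SU(3)$ by the free circle action
$$g\mapsto\operatorname{diag}(z,z,1)\,g\,\operatorname{diag}(1,1,\bar z^2).$$
Left and right multiplication by $SU(2)$ induce an action of $\Lambda=SO(3)\times SU(2)$ on $S$, whose orbits are the level sets of $|g_{33}|$. Along the rotations in the last two coordinates, the isotropy groups are the diagonal $SU(2)$, the trivial group, and $SO(2)\times1$.

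Embed $\Lambda$ in $SO(12)$ using $\mathbb R^3\oplus\mathbb R^8\oplus\mathbb R$. As $G_0=1$, we may conjugate $G_+$ to $SO(2)\times 1$. Hence $M=SO(12)\times_\Lambda S$ has an invariant metric with $\sec\ge0$, although $V$ contains neither a trivial summand nor $D=\mathbb R^4$.

## 4. Proof of the obstruction in Theorem A

Assume that $p\ge2$, that $\sec\ge0$, and that $V$ has no subrepresentation as in the theorem.

Let $\mathfrak q=\sum_iV\wedge e_i$. Its complement in $\mathfrak g_0^\perp$ is the fixed space of $\mathrm G(p)$, so $P_t$ preserves both subspaces. By Schur's lemma, for $|t|<L$,
$$\Psi_t(a\wedge e_i)=C_ta\wedge e_i$$
with $C_t$ Hermitian, except when $(\mathbb F,p)=(\mathbb R,2)$. In that case $\Psi_t(a\wedge e_1)=C_ta\wedge e_1+J_ta\wedge e_2$, with $C_t$ symmetric and $J_t$ skew.

### Step 1. The metric on $\mathfrak q$ changes by a term of rank one

For $a\in v^\perp$, the function $\|a\wedge e\|_t^2$ is symmetric about $L$. If also $a\in(w_-v)^\perp$, it is symmetric about $-L$ and convex on $[-L,L]$. In that case it is constant, and $C_0'a=0$. Since $C_0'$ is Hermitian and anticommutes with $w_-$, it follows that
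$$C_0'=v_+\gamma v_-^*+v_-\bar\gamma v_+^*\qquad\text{for some }\gamma\in\mathbb F .$$

The inverse Gram matrix of the action fields of $\mathfrak q$ is smooth near $c(0)$. Hence $C_0'$ depends linearly and $K$-equivariantly on the initial direction of $c$. By Lemma 1(a), the block $g\nu\mapsto (gv_+)\gamma(gv_-)^*$ is itself the restriction of a real linear map on $D$.

The values of this linear map have rank at most one, so its nonzero values share their image or share their kernel. If $C_0'\ne0$, one of the lines $v_\pm\mathbb F$ is therefore $K$-invariant. This contradicts Lemma 1(b), so $C_0'=0$.

For every $a\in v^\perp$, the convex function $\|a\wedge e\|_t^2$ now has derivative zero at $0$ and at $L$. Thus $\Psi_t(a\wedge e)$ is constant on $[0,L)$.

In the case $(\mathbb R,2)$, let $a,b\in v^\perp$. The function $\Psi_t(a\wedge e_1,b\wedge e_2)$ is constant on $[0,L]$ and odd about $L$, so it vanishes. Hence $J_0\in V\wedge v$. As $J_0$ commutes with $K$, Lemma 1(b) gives $J_0=0$. The skew map $J_t$ then vanishes on $v^\perp$, so $J_t=0$.

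In all cases, then, $P_t(a\wedge e_i)=B_ta\wedge e_i$ on $[0,L]$, where $B_t=C_t^{-1}$ for $t<L$. Put $u=B_0v$. The difference $B_t-B_0$ vanishes on $C_0(v^\perp)=u^\perp$, and $B_Lv=0$. So
$$B_t=B_0-\delta(t)uu^*,\qquad \delta(0)=0,\quad \delta(L)>0 .$$

### Step 2. The vector $v$ is an eigenvector of $B_0$

If $a^*b=0$, then $X=a\wedge e_1$ and $Y=b\wedge e_2$ commute. They also satisfy $[X,PY]=[PX,Y]$, $[X,PX]=-a\wedge B_ta$ and $[Y,PY]=-b\wedge B_tb$. Formula (2) gives
$$0\le-\Psi_t(a\wedge B_ta,\;b\wedge B_tb)-\tfrac14\delta'^2|u^*a|^2|u^*b|^2 .\tag{3}$$

Choose $t\in(0,L)$ with $\delta'(t)\ne0$, and an eigenvector $a$ of $B_t$ with $u^*a\neq0$. The first term of (3) vanishes, so $u^*b=0$ for all $b\in a^\perp$. Thus $u$ is an eigenvector of $B_t$, hence of $B_0$, and $v=B_0^{-1}u$ is a multiple of $u$.

Rescale the metric so that $u=v$. Then $B_0=1$ on the $\mathbb F$-span $V_0$ of $Kv$. By Lemma 1(b), $\dim_{\mathbb F}V_0\ge2$.

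### Step 3. Reduction to the Hopf fibrations

Let $x\in V_0\cap v^\perp$ be a unit vector. With $a=v+x$ and $b=v-x$, inequality (3) becomes
$$\delta'^2\le4\delta^2\|x\wedge v\|_t^2 .\tag{4}$$
By Gronwall's inequality, $\delta>0$ on $(0,L]$.

If $\langle x,\mathfrak kv\rangle=0$, then $x\wedge v\perp\mathfrak g_-$, so $\|x\wedge v\|_t$ is bounded near $0$. Then (4) and $\delta(0)=0$ force $\delta=0$ near $0$, a contradiction. Hence the orbit of $v\mathbb F$ is open, and $K$ is transitive on the projective space of $V_0$.

It follows that $K$ is transitive on the unit sphere of $V_0$. Indeed, $Kv$ is a principal subbundle of the Hopf bundle over that projective space, and this bundle has no reduction to a proper closed subgroup. Since $V_0\not\cong D$, we are in the Hopf case of (S3). As $\dim_{\mathbb R}V_0$ is odd, $\mathbb F=\mathbb R$.

By Lemma 2 and (S3), $t^2\|x\wedge v\|_t^2\to4$. So (4) gives
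$$\limsup_{t\to0^+}\,t\delta'/\delta\le4.\tag{5}$$

### Step 4. Exclusion of the Hopf fibrations

Lemma 3(b) applies to $V_0^\perp\wedge v$. For $z\in V_0^\perp$ we have $P_L(C_0z\wedge e)=z\wedge e$. Rotating $e$ to $v$ within $G_+$ gives $P_L(C_0z\wedge v)=z\wedge v$. Since $P_L$ is injective on $\mathfrak{so}(V)\ominus\mathfrak h$, we conclude that
$$\Psi_t(z\wedge v)=C_0z\wedge v\qquad(z\in V_0^\perp,\ 0<t<L).\tag{6}$$

By Lemma 1(c), the orthogonal projection $\mathfrak{so}(v^\perp)\to\mathfrak k$ is onto. Choose $\eta\in\mathfrak{so}(v^\perp)$ with the same projection to $\mathfrak k$ as $x\wedge v$. Then $\eta\perp\mathfrak g_0$. Put $Y=\Psi_t\eta\in\mathfrak{so}(V)$. By (6), $Yv\in V_0$.

Let $Z=v\wedge e$. Then $PZ=(1-\delta)Z$ and $[Z,\eta]=0$, and $P$ fixes $[Z,Y]=-Yv\wedge e$. Formula (2) gives
$$0\le R(Z,Y)=-\left(\delta-\tfrac14\delta^2\right)|Yv|^2-\tfrac14\delta'\,(\|\eta\|_t^2)' .$$
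By Lemma 2,
$$(\|\eta\|^2_t)'=-8t^{-3}(1+O(t)),\qquad |Yv|\ge\Psi_t(\eta,x\wedge v)=4t^{-2}(1+O(t)).$$
Therefore $\liminf_{t\to0^+}t\delta'/\delta\ge8$. This contradicts (5) and proves Theorem A. ∎

## 5. Proof of Theorem B

Let $\mathbb F=\mathbb R$, $p=1$ and $H\ne1$, and let $V\not\cong D$ be irreducible. With $Z=v\wedge e$, we have
$$\mathfrak g=\mathfrak{so}(V)\oplus (V\wedge e),\qquad\mathfrak g_-=\mathfrak k,\qquad\mathfrak g_+=\mathfrak h\oplus\mathbb RZ .$$
By Lemma 1, $w_-v=\pm v$ and $\mathfrak k\cap(V\wedge v)=0$. The group $K$ is not transitive on the unit sphere of $V$, since (S3) would then give $\mathfrak k=\mathfrak{so}(V)$.

Put $T=\mathfrak kv$ and $N=v^\perp\ominus T\neq 0$. The second fundamental form of $Kv$ in the unit sphere is the symmetric map
$$\mathrm{II}:T\times T\to N,\qquad \mathrm{II}(Av,y)=(Ay)_N .$$
Put $T'=T\ominus T^H$. By (S2), the irreducible $H$-summands of $T'$ are pairwise inequivalent, and each is preserved by $w_-$.

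**Lemma 4.** *$\mathrm{II}$ does not vanish on $T'\times T'$.*

*Proof.* Let $\mathfrak n=\mathfrak h\oplus\mathfrak m^H$ and $\mathfrak m'=\mathfrak m\ominus\mathfrak m^H$. Then $[\mathfrak n,\mathfrak m']\subset\mathfrak m'$ and $T'=\mathfrak m'v$. Let $V_1\subset V^H$ be the $\mathfrak n$-module generated by $v$, and put $V_2=V_1+\mathfrak m'V_1$.

Suppose the lemma fails. Then the $\mathfrak n$-submodule $\{z\in V_1:\mathfrak m'\mathfrak m'z\subset V_2\}$ contains $v$, so it equals $V_1$. Hence $V_2$ is $\mathfrak k$-invariant, and $V_2=V$. If $\mathfrak m^H=0$, this says that $N=0$, a contradiction.

Otherwise, note that every nontrivial irreducible $H$-summand of $V=V_2$ occurs in $\mathfrak m'$, and hence in $D$. Also $K$ acts faithfully on $D$, because the kernel fixes $Kv$. So $K$ is $SU(j)$ with $j\ge3$, or one of $U(j)$, $Sp(j)$, $Sp(j)U(1)$ with $j\ge2$. Let $W$ be an irreducible constituent of $V\otimes\mathbb C$. It is faithful, and $W^H\ne0$.

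If $K=U(2)$, the circle $H$ acts on $W$ with distinct weights in $\{0,\pm1\}$. So $\dim W\le3$, and faithfulness gives $\dim W=2$.

If $K\neq U(2)$, then $H$ contains the coroot circle of a long root. This circle has weights in $\{0,\pm1\}$ on $D$, hence on $W$. In types $A$ and $C$, the coroot of the highest root is the sum of the simple coroots. So $W$ is a fundamental representation of the simple factor, namely $\Lambda^r\mathbb C^j$ or $\Lambda_0^r\mathbb C^{2j}$. A vector fixed by $SU(j-1)$ requires $r\in\{1,j-1\}$. A vector fixed by $Sp(j-1)$ requires $r\le2$, and $\Lambda_0^2\mathbb C^{2j}$ is not faithful.

In every case $W$ is the standard representation of the simple factor, or its dual. Then $K$ is transitive on the unit sphere of $V$, a contradiction. ∎

Now suppose that an adapted metric has $\sec\ge0$.

### Step 1. Rigidity

We show that, after rescaling,
$$P_t=1\ \text{ on }\ (v^\perp\wedge e)\oplus (N\wedge v)\quad(0\le t\le L),\qquad P_L=1\ \text{ on }\ \mathfrak s,\tag{7}$$
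where $\mathfrak s=(v^\perp\wedge e)\oplus(v^\perp\wedge v)$ is the $(-1)$-eigenspace of $w_+$.

Lemma 3(b) applies to $v^\perp\wedge e$. The operator $P_L$ preserves $\mathfrak s$ and has kernel $\mathfrak h\oplus\mathbb RZ$. So for $x\in v^\perp$ and $0<t<L$,
$$\Psi_t(x\wedge e)=Cx\wedge e+Jx\wedge v+\ell(x)Z,$$
with constant $C,J\in\operatorname{End}(v^\perp)$ and a constant linear form $\ell$. The operator $\Psi_L$ commutes with $\operatorname{ad}_Z$, so $\Psi_L(x\wedge v)=Cx\wedge v-Jx\wedge e$. Since $\Psi_L$ is symmetric, $J$ is skew.

The operator $\Psi_0$ on $\mathfrak k^\perp$ is symmetric and $K$-equivariant. By Schur's lemma we can rescale so that
$$\Psi_0(x\wedge e)=x\wedge e+\beta(x)\qquad(x\in V),$$
where $\beta:V\to\mathfrak{so}(V)\ominus\mathfrak k$ is equivariant and $|\beta(x)|=\mu|x|$ for a constant $\mu\geq 0$. For $x\in v^\perp$ the two displayed expressions agree modulo $\mathfrak k$. Hence $C=1$, $\ell=0$, and $\beta(x)$ is the projection of $Jx\wedge v$ to $\mathfrak k^\perp$.

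Suppose $\mu>0$. Then $J$ is invertible, so the $K$-module $\mathfrak k\oplus\beta(V)$ contains $V\wedge v$. It therefore equals $\mathfrak{so}(V)$, and $\dim K=m(m-3)/2$.

On the other hand $|Jx|\ge\mu|x|$, with equality exactly when $Jx\in N$. So $J^{-1}N=\ker(J^2+\mu^2)$, which has even dimension. Hence $\dim N\ge2$, and $d=\dim Kv$ satisfies $1\le d\le m-3$. Since $K$ acts effectively and isometrically on $Kv$,
$$\dim K\le \tfrac12d(d+1)\le\tfrac12(m-3)(m-2)<\tfrac12m(m-3).$$
This is a contradiction.

So $\beta=0$. Then $Jx\wedge v\in\mathfrak k$ for all $x$, and thus $J=0$. This proves (7) on $v^\perp\wedge e$ and on $\mathfrak s$.

Finally, Lemma 3(b) applies to $N\wedge v$. For $x\in N$, evaluation at $L$ shows that $\Psi_t(x\wedge v)\in x\wedge v+\mathbb RZ$. Evaluation at $0$ shows that the $Z$-component vanishes, because $\beta=0$. This completes the proof of (7).

### Step 2. A strict inequality on $T'$

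Let $T_1$ be an irreducible summand of $T'$. Define $a(t)$ by
$$\|y\wedge v\|_t^2=(1+a(t))|y|^2\qquad(y\in T_1).$$
The function $a$ is convex on $(0,2L)$ and symmetric about $L$. By (7), $a(L)=0$, and by Lemma 2, $a(t)\to\infty$ as $t\to0$. We claim that
$$a(t)>0\qquad\text{for }0<t<L.\tag{8}$$

Otherwise $a$ has a first zero $t_0\in(0,L)$ and vanishes on $[t_0,L]$. Let $\mathfrak g_1\subset\mathfrak h^\perp$ be the $H$-isotypic component of type $T_1$. It is invariant under $P_t$ and $w_\pm$, and it is orthogonal to $Z$. By (S2), the map $A\mapsto Av$ is an isomorphism from $\mathfrak m_1=\mathfrak m\cap\mathfrak g_1$ to $T_1$.

Lemma 3(a) and (7) give $P_t=1$ on $T_1\wedge v$ for $t\in[t_0,L]$. Hence $P_t=1$ on all of $\mathfrak s\cap\mathfrak g_1$ for these $t$. The two eigenspaces of $w_+$ in $\mathfrak g_1$ are then $\Psi_t$-orthogonal, so
$$\|\zeta\|_{2L-t}=\|w_+\zeta\|_t=\|\zeta\|_t\qquad(\zeta\in\mathfrak g_1,\ t_0\le t\le L).$$

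It follows that the trace of $\Psi_t$ on $\mathfrak g_1\ominus\mathfrak m_1$ has derivative zero at $L$. This trace is also even in $t$ and convex, so it is constant on $[0,L]$. By Lemma 3(a) and the symmetry of $\Psi_t'$, we get $\Psi_t'\mathfrak g_1\subset\mathfrak m_1$ on $(0,L)$. Integrating from $t_0$ gives
$$\Psi_t(y\wedge v)=y\wedge v+a(t)A_y\qquad(y\in T_1),$$
where $A_y\in\mathfrak m_1$ is defined by $A_yv=y$.

Since $H$ is connected, $\dim T_1\ge2$. Take orthonormal $y,y'\in T_1$, and put
$$\xi=y\wedge(v+e),\qquad\eta=y'\wedge(v-e).$$
These elements commute. Their images are $X=\Psi_t\xi=\xi+aA_y$ and $Y=\Psi_t\eta=\eta+aA_{y'}$, so every bracket in (2) is $O(a)$. Also
$$\langle P'X,X\rangle=\langle P'Y,Y\rangle=-a',\qquad \langle P'X,Y\rangle=0.$$
Near $t_0$ we obtain $0\le R(X,Y)=O(a^2)-\frac14a'^2$. By Gronwall's inequality $a$ vanishes near $t_0$. This contradicts the choice of $t_0$ and proves (8).

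### Step 3. The first variation at flat planes

Since $P_LZ=0$, we have $\|Z\|_t\to\infty$ as $t\to L$. Fix $\tau\in(0,L)$ with $b:=\|Z\|_\tau^2-1>0$. Let $\alpha$ be the endomorphism of $T'$ that acts on each irreducible summand by the corresponding number $a(\tau)$. By (8), $\alpha$ is positive definite. We claim that
$$\Psi_\tau(y\wedge v,\;x\wedge\alpha y)=0\qquad(x\in N,\ y\in T').\tag{9}$$

Work at time $\tau$, and put
$$\eta=y\wedge v,\qquad Y=\Psi\eta,\qquad X_0=x\wedge e,\qquad X_1=\Psi Z .$$
By (7), the symmetry of $\Psi$, and Schur's lemma,
$$Y\in\mathfrak{so}(V),\qquad Yv=y+\alpha y,\qquad X_1=Z+bZ+U,$$
where $U\in\mathfrak{so}(V)$ and $Uv\perp N$. In particular $Yx$ and $Ux$ lie in $v^\perp$. By (7), both $P$ and $\Psi$ therefore fix the two elements
$$F=[X_0,Y]=-Yx\wedge e,\qquad F_1=[X_1-Z,X_0]=b\,x\wedge v+Ux\wedge e .$$

Let $X=X_0+sX_1$, so that $PX=X_0+sZ$. Since $[X_0,\eta]=0$,
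$$\begin{aligned}[X,Y]&=F+s[X_1,Y],& [PX,Y]&=F+s[Z,Y],\\ [X,PY]&=s[X_1,\eta],& [X,PX]&=sF_1+O(s^2).\end{aligned}$$
The last line of (2) is $O(s^2)$, because $P'X_0=0$. At $s=0$ we get
$$R(X_0,Y)=\left(\tfrac12-\tfrac34+\tfrac14\right)|F|^2=0 .$$

As $R(X,Y)\ge0$ for all $s$, the coefficient of $s$ must vanish too. By (2), this coefficient is
$$\begin{aligned}\langle F,[Z-X_1,Y]\rangle-\langle F_1,[Y,\eta]\rangle&=-b\langle Yx,Yv\rangle+b\langle Yx,y\rangle\\&=b\,\langle Y,x\wedge\alpha y\rangle .\end{aligned}$$
Here we used that $[U,Y]$ and $[Y,\eta]$ lie in $\mathfrak{so}(V)$, and that $\eta x=0$. Since $b>0$, this proves (9).

### Step 4. Conclusion

Let $(y_i)$ be an orthonormal basis of $T'$ in which each vector lies in an irreducible summand. Put
$$\kappa_i=\sum_j\mathrm{II}(y_i,y_j)\wedge\alpha y_j\in\mathfrak{so}(v^\perp).$$
Polarize (9) in $y$, evaluate at the pair $(y_i,y_j)$ with $x=\mathrm{II}(y_i,y_j)$, and sum over $i$ and $j$. Since $\mathrm{II}$ is symmetric, this gives
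$$\sum_i\Psi_\tau(y_i\wedge v,\kappa_i)=0.\tag{10}$$

The form
$$\Gamma(y,y')=\sum_j\langle\mathrm{II}(y,\alpha y_j),\mathrm{II}(y',y_j)\rangle$$
on $T$ is symmetric, positive semidefinite and $H$-invariant. Hence $\Gamma(\cdot,y_i)=\gamma_i\langle\cdot,y_i\rangle$, where $\gamma_i\ge0$ depends only on the summand containing $y_i$. If $\gamma_i=0$, then $\kappa_i=0$. By Lemma 4 and the positivity of $\alpha$, some $\gamma_i$ is positive.

For $A\in\mathfrak k$ we have $\langle A,\kappa_i\rangle=\Gamma(Av,y_i)=\gamma_i\langle A,y_i\wedge v\rangle$. Therefore
$$\zeta_i=\kappa_i-\gamma_i\,y_i\wedge v$$
is orthogonal to $\mathfrak k+\mathbb RZ$. This space contains $\mathfrak g_{c(t)}$ for all $|t|<2L$. By Lemma 3, the function
$$f(t)=\sum_{\gamma_i>0}\gamma_i^{-1}\|\zeta_i\|_t^2$$
is convex on $(-2L,2L)$. It is also even. Indeed, $f$ does not depend on the choice of basis, and $w_-$ carries the $\zeta_i$, up to sign, to the elements built from the basis $(w_-y_i)$.

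Since $w_+\zeta_i=\kappa_i+\gamma_i\,y_i\wedge v$, equation (10) gives
$$f(2L-\tau)-f(\tau)=4\sum_i\Psi_\tau(y_i\wedge v,\kappa_i)=0 .$$
An even convex function with equal values at $\tau$ and at $2L-\tau>\tau$ is constant on $[0,2L-\tau]$. By Lemma 3(a), $\Psi_t'\zeta_i=0$ at all regular times of that interval. Applying $w_+$, we also get $\Psi_t'(w_+\zeta_i)=0$ for $\tau<t<L$.

Choose $i$ with $\gamma_i>0$ and subtract these two equations. We obtain $\Psi_t'(y_i\wedge v)=0$ on $(\tau,L)$. Thus $a(\tau)=a(L)=0$ on the summand containing $y_i$. This contradicts (8) and proves Theorem B. ∎
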